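# Payoff-based learning in zero-sum quantum games at the optimal last-iterate rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lotidis, Mertikopoulos, Bambos and Blanchet showed that players who see only their realized payoffs in a zero-sum quantum game can bring the time average of their strategies to equilibrium at rate $T^{-1/4}$. With the same feedback, we give uncoupled dynamics whose strategies in *every* round $t$ have duality gap $O(\sqrt{\log\log t/t})$ with high probability. The constant is polynomial in the dimension $d$ and independent of the game, and the dependence on $t$ is optimal. The result is new even for classical matrix games, where the best known high-probability rate was $\tilde O(t^{-1/4})$ and was regarded as optimal. We also show that the minimax rate for time averages is $\tilde\Theta(\sqrt{d^3/T})$ for large $T$.

## 1. Model and results

### 1.1 The model

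We write $\langle A,B\rangle=\operatorname{tr}(AB)$ for Hermitian matrices. The operator, Frobenius and trace norms are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_1$, and $|\cdot|$ is the Euclidean norm. The symbol $\lesssim$ hides an absolute constant.

Player $i\in\{1,2\}$ submits a density matrix $\rho_i$ on $\mathbb C^{d_i}$, where $d_i\ge2$. Let $d=\max(d_1,d_2)$, and let $j$ always denote the opponent of $i$. A referee applies a fixed, unknown measurement to $\rho_1\otimes\rho_2$ and pays $y_1=-y_2\in[-1,1]$.

The mean payoff of player $i$ is $\langle\rho_i,V_i(\rho_j)\rangle$, where the linear maps $V_i$ satisfy
$$\langle H_1,V_1(H_2)\rangle=-\langle H_2,V_2(H_1)\rangle,\qquad \|V_i(H)\|\le\|H\|_1 .\tag{1}$$
The duality gap of $\mathbf X=(X_1,X_2)$ is
$$\operatorname{Gap}(\mathbf X)=\sum_i\big[\lambda_{\max}(V_i(X_j))-\langle X_i,V_i(X_j)\rangle\big]=\sum_i\lambda_{\max}(V_i(X_j))\in[0,2].$$

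The feedback is the bandit feedback of [1]. In round $t$, player $i$ draws a private random label, submits a state $\rho_{i,t}$ determined by the label and her own history, and observes her payoff. Her **strategy** $X_{i,t}$ is the conditional mean of $\rho_{i,t}$ given all earlier rounds. In a classical matrix game all matrices are diagonal, the label is her action, and $X_{i,t}$ is her mixed strategy.

Dynamics are **uncoupled** if each player uses only her own labels and payoffs. There is no shared randomness. As in [1], the dimensions are known.

### 1.2 Previous results

**Time averages.** Theorem 3 of [1] gives an expected gap of order $d^2(\log d/T)^{1/4}$, suppressing payoff-dependent constants. The gap there is measured against one fixed equilibrium, and is at most the gap above.

High-probability linear bandit algorithms in dimension $d^2$ give $\tilde O(d^2/\sqrt T)$ [2]. For noiseless bandit PCA, Kotłowski and Neu [3] obtain pseudo-regret $\tilde O(d^{3/2}\sqrt T)$. Blanchard, Ostrovskii and Saha [4] show that this is tight against an adaptive adversary. Pseudo-regret controls the gap of the expected average, rather than that of the average itself.

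**Last iterates.** For matrix games, the high-probability rate was improved from $\tilde O(t^{-1/8})$ [5] to $\tilde O(t^{-1/5})$ [6] and then to $\tilde O(t^{-1/4})$ [7]. In expectation, $\tilde O(t^{-1/3})$ is attainable with a shared seed [8].

For general convex sets, including sets of density matrices, Maiti et al. [9] obtain $\tilde O(t^{-1/4})$ for the submitted points. They assume noiseless payoffs, but their players need not know each other's dimension. To my knowledge, a game-independent rate $\tilde O(t^{-1/2})$ under bandit payoffs was known only when the opponent's actions are observed [10, 11].

### 1.3 New results

Fix $\delta\in(0,1)$ and put
$$\varepsilon_t=d^{13/4}\sqrt{\frac{\log(d\log(3t)/\delta)}{t}}.$$

**Theorem 1 (last iterate).** For each statement below there are uncoupled dynamics, depending only on $d_1,d_2,\delta$, such that in every game the statement holds for all $t\ge1$ simultaneously with probability at least $1-\delta$.

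- **(a)** In quantum games, $\operatorname{Gap}(\mathbf X_t)\lesssim\varepsilon_t$.
- **(b)** In classical matrix games, $\operatorname{Gap}(\mathbf X_t)\lesssim\varepsilon_t/d$.
- **(c)** In quantum games, the submitted states themselves satisfy $\operatorname{Gap}(\rho_{1,t},\rho_{2,t})\lesssim\sqrt{\varepsilon_t}$.

**Theorem 2 (time average).** For every horizon $T$ there are uncoupled dynamics such that, with probability at least $1-\delta$,
$$\operatorname{Gap}\Big(\frac1T\sum_{t\le T}\mathbf X_t\Big)\lesssim d\log(dT)\sqrt{\frac{d\log(dT)+\log(1/\delta)}{T}}.$$

**Theorem 3 (lower bounds).** The following hold even if one learner controls both players.

- **(a)** Let $d\ge4$ and $T\ge d^6$. For any procedure that outputs a profile after $T$ rounds, there is a game with dimensions at most $d$ in which the output has gap $\gtrsim\sqrt{d^3/T}$ with probability at least $1/10$.
- **(b)** If $w(t)=o(\sqrt{\log\log t/t})$, no dynamics ensure $\Pr[\forall t:\operatorname{Gap}(\mathbf X_t)\le w(t)]\ge2/3$ in all games with $d=2$, or even in all classical ones.
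- **(c)** If $b>1/4$ and $c>0$, no dynamics ensure $\Pr[\forall t:\operatorname{Gap}(\rho_{1,t},\rho_{2,t})\le ct^{-b}]\ge2/3$ in all games with $d=2$.

Thus Theorem 1(a,b) is optimal in $t$ up to a constant, and the exponent in Theorem 1(c) is optimal. Theorem 2 is optimal in both $d$ and $T$, up to logarithms, for $T\ge d^6$.

Theorem 1 is a self-play guarantee. The players follow a common timetable and deliberately influence each other's payoffs. Its absolute constants are large, and its powers of $d$ are not claimed to be optimal.

### 1.4 Relation to the known $t^{-1/4}$ lower bound

Theorem 5.1 of Fiegel et al. [8] gives a $t^{-1/4}$ lower bound in $L^2$, often cited as a limit for all uncoupled dynamics. It assumes that the maximizer's sampled action is never observed, *even by the maximizer* (see Remark 5.2 there). In the standard bandit model, used by the algorithms in [5–8], each player does see her own action. Theorem 1 is therefore consistent with [8].

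The hard instances of [8] already show why the assumption matters. If the minimizer and maximizer play their first actions with probabilities $p$ and $\frac12+z$, the mean loss is
$$\tfrac12+az(p-p^*),\qquad a\in[\tfrac12,\tfrac56],\quad p^*=1/(3a).$$
Let stage $k$ consist of two blocks of $\lceil(4/3)^k\rceil$ rounds.

1. The maximizer plays $z=0$ and uses her own actions to estimate $a(p-p^*)$.
2. She plays $z$ equal to this estimate, clipped to $[-\frac12,\frac12]$. The minimizer estimates $az$, subtracts it from $p$, and clips $p$ to $[\frac13,\frac23]$.

The $L^2$ error of $p$ obeys $e_{k+1}\le\frac34e_k+O((3/4)^{k/2})$. Hence the $L^2$ gap is $O(t^{-1/2})$ in every round. Theorem 1 makes this "echo" work in arbitrarily ill-conditioned games.

### 1.5 Ideas taken from elsewhere

The outer loop of Theorem 1 is short-step path following [12]. Log barriers were used for last-iterate convergence in [7, 10]. Conveying information through payoffs appears in [13, 14], and its possibility is noted in [8].

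Our sampler combines the Scrooge ensemble [15] with the inversion formula of classical shadows [16]. Theorem 2 combines it with log-determinant mirror descent [3] and a matrix bonus in the style of [2, 17].

The main new ingredient is the echo step, analysed in Lemma 4.

## 2. Two tools

### 2.1 Local norms

Let $X\succ0$ be a density matrix on $\mathbb C^m$, with $m\le d$. Let $\mathcal T$ be the space of traceless Hermitian matrices. For $H\in\mathcal T$ and Hermitian $G$, define
$$\|H\|_X=\|X^{-1/2}HX^{-1/2}\|_F,$$
$$\|G\|_X^*=\max_{H\in\mathcal T,\ \|H\|_X\le1}\langle G,H\rangle=\min_{\lambda\in\mathbb R}\|X^{1/2}(G-\lambda I)X^{1/2}\|_F .$$
The last equality holds because $X^{-1/2}\mathcal TX^{-1/2}$ is the orthogonal complement of $X$. Hölder's inequality, duality, and the choice $\lambda=0$ give, respectively,
$$\|H\|_1\le\|H\|_X,\qquad \|G\|_X^*\le\|G\|,\qquad \|X^{-1}\|_X^*\le\sqrt d.\tag{2}$$

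A **chart** at $X$ is a linear isometry $L:\mathbb R^{m^2-1}\to(\mathcal T,\|\cdot\|_X)$. Its adjoint is defined by $h\cdot L^*G=\langle Lh,G\rangle$, and satisfies
$$|L^*G|=\|G\|_X^*,\qquad L^*I=0,\qquad L^*\big(X^{-1}(Lh)X^{-1}\big)=h.\tag{3}$$

**Lemma 1.** Let $H\in\mathcal T$, $s=\|H\|_X\le1$ and $X'=X+H$. Then $X'$ is a density matrix, and the following hold.

- (i) If $s\le\frac12$, the norms at $X$ and $X'$ agree within a factor $1+2s$, as do their duals. Moreover $\|X'^{-1}-X^{-1}+X^{-1}HX^{-1}\|_X^*\le2s^2$.
- (ii) If $\mu>0$ and $\|V/\mu+X^{-1}\|_X^*\le1$, then $\lambda_{\max}(V)-\langle X',V\rangle\le3d\mu$.

*Proof.* Put $Z=X^{-1/2}HX^{-1/2}$. Since $\|Z\|\le s$, we have $(1-s)X\preceq X'\preceq(1+s)X$. This gives positivity. It also gives the norm comparison, because $\|K\|_X^2=\operatorname{tr}(X^{-1}KX^{-1}K)$ is monotone in $X^{-1}$. The remainder in (i) is at most
$$\|(I+Z)^{-1}-I+Z\|_F=\|Z^2(I+Z)^{-1}\|_F\le2s^2.$$

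For (ii), there are $\lambda$ and $E$ with $X^{1/2}(\lambda I-V)X^{1/2}=\mu(I-E)$ and $\|E\|_F\le1$. Hence $\lambda\ge\lambda_{\max}(V)$, and
$$\lambda-\langle X',V\rangle=\mu\langle I+Z,I-E\rangle\le\mu(\sqrt d+1)^2\le3d\mu.\qquad\square$$

### 2.2 The sampler

Fix $\alpha\in(0,1]$. To **sample at $X$**, draw a unit vector $v\in\mathbb C^m$ with density $m\,v^*Xv$ relative to the uniform probability measure. Set $\psi=X^{1/2}v/|X^{1/2}v|$ and submit
$$\rho=(1-\alpha)X+\alpha\psi\psi^*.$$
On receiving the payoff $y$, form
$$\Sigma=(m+1)vv^*-I,\qquad \hat V=\alpha^{-1}y\,X^{-1/2}\Sigma X^{-1/2}.$$
Note that $\operatorname{tr}\Sigma=1$, $\|\Sigma\|\le d$ and $\|\Sigma\|_F^2\le2d^2$.

**Lemma 2.** If $\mathbb E[y\mid v]=\langle\rho,V\rangle$, then for every Hermitian $Z$,
$$\mathbb E\rho=X,\qquad \mathbb E\hat V=V+(\alpha^{-1}-1)\langle X,V\rangle I,\qquad \mathbb E\langle Z,\Sigma\rangle^2\le4\|Z\|_F^2.$$

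*Proof.* Under the uniform measure, $\int(vv^*)^{\otimes k}dv$ equals the sum of the $k!$ permutation operators divided by $m(m+1)\cdots(m+k-1)$.

The case $k=1$ gives $\mathbb E\psi\psi^*=X$. The case $k=2$ gives $m\int(v^*Gv)\Sigma\,dv=G$ for every Hermitian $G$. Taking $G=X$ and $G=X^{1/2}VX^{1/2}$ yields
$$\mathbb E\Sigma=X,\qquad \mathbb E[(\psi^*V\psi)\Sigma]=X^{1/2}VX^{1/2}.$$
The formula for $\mathbb E\hat V$ follows.

Let $Z_0$ be the traceless part of $Z$, so that $\langle Z,\Sigma\rangle=(m+1)v^*Z_0v+(\operatorname{tr}Z)/m$. The case $k=3$ gives
$$\mathbb E(v^*Z_0v)^2=\frac{\operatorname{tr}Z_0^2+2\operatorname{tr}(XZ_0^2)}{(m+1)(m+2)}\le\frac{3\|Z_0\|_F^2}{(m+1)^2}.$$
The $L^2$ norm of $\langle Z,\Sigma\rangle$ is therefore at most $\sqrt3\|Z_0\|_F+|\operatorname{tr}Z|/m$. By Cauchy–Schwarz this is at most $2\|Z\|_F$. $\square$

## 3. Proof of Theorem 1

### 3.1 The dynamics

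Let $\theta\in(0,1/10]$ be an absolute constant, to be fixed in Lemma 5. Until then, implied constants do not depend on $\theta$. Put $\gamma=\theta^3/\sqrt d$. For stages $k=0,1,\dots$, put
$$\mu_k=2\theta^{-2}(1+\gamma)^{-k},\qquad \Lambda_k=\log\frac{24d^2(k+1)^2}{\delta},\qquad n_k=\Big\lceil\frac{72d^2\Lambda_k}{(\alpha_k\mu_k\theta^7)^2}\Big\rceil .$$
We take $\alpha_k=1$ for part (a) and $\alpha_k=\min(1,d\mu_k)$ for part (c). Part (b) is treated at the end. Within a stage we omit the index $k$.

**State.** Player $i$ holds a density matrix $X_i\succ0$ and a positive definite quadratic form $q_i$ on her traceless space. The form estimates how far she can move while staying near equilibrium. Initially $X_i=I/d_i$ and $q_i=\|\cdot\|_{X_i}^2$.

At the start of a stage she chooses a chart $L_i$ at $X_i$. Let $S_i$ be the symmetric positive definite matrix such that $q_i(L_iS_ia)=|a|^2$ for all $a$.

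Define the following quantities, which the players do not know:
$$r_i=L_i^*\big(V_i(X_j)/\mu+X_i^{-1}\big),\qquad C_i=\mu^{-1}L_j^*V_jL_iS_i .$$
The vector $r_i$ is the residual of player $i$ in the game regularized by $\mu\log\det$. The matrix $C_i$ describes how her moves change her opponent's residual. By (1),
$$C_i^\top S_j=-S_iC_j.\tag{4}$$

**Blocks.** To *play a vector* $a$, player $i$ submits $X_i+\frac14L_iS_ia$ for $n$ rounds. During these rounds, player $j$ samples at $X_j$ and records the average of $L_j^*(\hat V/\mu+X_j^{-1})$. By Lemma 2 and (3), this record has mean $r_j+\frac14C_ia$.

To *play a matrix* $A$, player $i$ plays $a$ and then $-a$ for each column $a$ of $A$. Player $j$ takes twice the difference of each pair of records. This gives an unbiased estimate of $C_iA$.

**One stage.** In each of Steps 1–3, the two players take turns.

1. *Observe.* Each player plays the vector $0$. Player $i$ obtains an estimate $\hat r_i$ of $r_i$.
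2. *Probe.* Each player plays the identity matrix. Player $j$ obtains an estimate $\hat C_i$ of $C_i$.
3. *Echo.* Each player $j$ plays the matrix $[\hat C_i,\hat r_j]$ that she has just observed. Player $i$ obtains an estimate $[K_i,\kappa_i]$ of $C_j[\hat C_i,\hat r_j]$.
4. *Update.* Player $i$ computes
$$R_i=(\hat C_j\hat C_j^\top+\theta^2I)^{-1},\qquad \hat\Gamma_i=S_i^2+K_i^\top R_iK_i,\qquad \hat b_i=S_i\hat r_i-K_i^\top R_i\kappa_i .$$
Her next state is given by $X_i'=X_i+L_iS_i\hat b_i$ and $q_i'(L_iS_ia)=a^\top\hat\Gamma_ia$.

Any prescribed displacement $H$ from $X_i$ with $\|H\|_{X_i}\ge1$ is replaced by $0$. This safeguard keeps the dynamics well defined. Each player uses only her own observations.

### 3.2 Sampling errors

**Lemma 3.** With probability at least $1-\delta$, each of the six estimates in every stage is within $\theta^7$ of its conditional mean in operator norm.

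*Proof.* We use the matrix Bernstein inequality [18]. Suppose independent centred $p\times q$ matrices $A_s$ satisfy $\|A_s\|\le b$, and both $\|\sum\mathbb EA_sA_s^\top\|$ and $\|\sum\mathbb EA_s^\top A_s\|$ are at most $\nu$. Then
$$\Pr\Big[\Big\|\sum A_s\Big\|\ge x\Big]\le(p+q)\exp\Big(-\frac{x^2}{2\nu+2bx/3}\Big).$$

Condition on the history before the rounds used for one estimate. Its error is a scalar of size at most $2/(n\alpha\mu)$ times a sum of independent matrices
$$\pm(\zeta-\mathbb E\zeta)e_l^\top,\qquad \zeta=y\,L^*(X^{-1/2}\Sigma X^{-1/2}).$$
There are at most $d^2$ rows, at most $d^2$ columns, and at most $2n$ summands per column.

We have $|\zeta|^2\le2d^2$, and Lemma 2 gives $\mathbb E\zeta\zeta^\top\preceq4I$. So we may take $b=3d$ and $\nu=8nd^2$. With $x=n\alpha\mu\theta^7/2\le n$, the failure probability is at most
$$2d^2\exp\Big(-\frac{n(\alpha\mu\theta^7)^2}{72d^2}\Big)\le\frac{\delta}{12(k+1)^2}.$$
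A union bound over estimates and stages finishes the proof. $\square$

From now on we work on this event. The rest of the argument is deterministic.

### 3.3 The echo recovers the Newton step

Write $r=(r_1,r_2)$ and define
$$\Gamma_i=S_i^2+C_i^\top C_i,\qquad b_i=S_ir_i-C_i^\top r_j.$$
We will maintain the invariant
$$|r|\le\theta^2,\qquad \|\Gamma_i-I\|\le\theta\quad(i=1,2).\tag{I}$$

To compute $\Gamma_i$ and $b_i$, player $i$ needs $C_i$ and $r_j$. She sees them only after multiplication by $C_j$, which may be singular. The next lemma uses the zero-sum identity (4) to show that little is lost.

**Lemma 4.** Suppose (I) holds at the start of a stage. Then $\operatorname{Gap}(\mathbf X_t)\le6d\mu$ in every round of the stage, and
$$\|\hat\Gamma_i-\Gamma_i\|=O(\theta^2),\qquad |\hat b_i-b_i|=O(\theta^3).$$

*Proof.* By (I), $\|S_i\|,\|C_i\|\le1.05$. Going through Steps 1–3 in order, every vector $a$ that is played has $|a|\le2$. Therefore
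$$\tfrac14|S_ia|<1,\qquad |r_j+\tfrac14C_ia|<1.$$
The safeguard is not triggered in these steps. Lemma 1(ii), applied to each player, gives the gap bound.

Put $E=\Gamma_j-I$. Since $S_j\succ0$, we have $\|(I+S_j)^{-1}\|\le1$ and
$$I-S_j=(I+S_j)^{-1}(I-S_j^2)=(I+S_j)^{-1}(C_j^\top C_j-E).$$
Writing $C_i^\top=C_i^\top S_j+C_i^\top(I-S_j)$ and using (4), we obtain
$$C_i^\top=\big[-S_i+C_i^\top(I+S_j)^{-1}C_j^\top\big]C_j-C_i^\top(I+S_j)^{-1}E.\tag{5}$$
The bracket has norm at most $3$, and the last term has norm at most $2\theta$.

Let $P=\theta(C_j^\top C_j+\theta^2I)^{-1/2}$. Then $\|P\|\le1$ and $\|C_jP\|\le\theta$, so (5) gives
$$\|C_i^\top P\|\le5\theta.\tag{6}$$

Let $R=(C_jC_j^\top+\theta^2I)^{-1}$. The singular value decomposition of $C_j$ gives $C_j^\top RC_j=I-P^2$. Both $R$ and $R_i$ have norm at most $\theta^{-2}$, so
$$\|R_i-R\|\le\theta^{-4}\|\hat C_j\hat C_j^\top-C_jC_j^\top\|=O(\theta^3).$$
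Also $K_i=C_jC_i+O(\theta^7)$ and $\kappa_i=C_jr_j+O(\theta^7)$. Consequently
$$K_i^\top R_iK_i=C_i^\top(I-P^2)C_i+O(\theta^3),$$
$$K_i^\top R_i\kappa_i=C_i^\top(I-P^2)r_j+O(\theta^3).$$
By (6) and (I), $\|C_i^\top P^2C_i\|\le25\theta^2$ and $|C_i^\top P^2r_j|\le5\theta^3$. Both estimates follow. $\square$

### 3.4 The invariant

**Lemma 5.** If $\theta$ is a sufficiently small absolute constant, (I) holds at every stage.

*Proof.* Initially $S_i=I$ and $L_i^*X_i^{-1}=0$. By (1) and (2), both $|r_i|$ and $\|C_i\|$ are at most $1/\mu_0=\theta^2/2$. So (I) holds at stage $0$.

Assume (I) at some stage, and use primes for the next stage.

*The residual.* Consider the square matrix
$$U=\begin{pmatrix}S_1&-C_2\\-C_1&S_2\end{pmatrix}.$$
By (4), $U^\top U=\operatorname{diag}(\Gamma_1,\Gamma_2)$. Since $U$ is square, $\|UU^\top-I\|\le\theta$. Also $b=(b_1,b_2)=U^\top r$. Lemma 4 therefore gives $|\hat b|=O(\theta^2)$ and
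$$|r-U\hat b|\le|(I-UU^\top)r|+\|U\|\,|b-\hat b|=O(\theta^3).$$
In particular $\|X_i'-X_i\|_{X_i}=O(\theta^2)$, so for small $\theta$ the safeguard is not triggered in Step 4.

By linearity of $V_i$, Lemma 1(i) and (3),
$$L_i^*\big(V_i(X_j')/\mu+X_i'^{-1}\big)=r_i+C_j\hat b_j-S_i\hat b_i+O(\theta^4).$$
The right side is $(r-U\hat b)_i+O(\theta^4)=O(\theta^3)$. Next,
$$V_i(X_j')/\mu'+X_i'^{-1}=(1+\gamma)\big(V_i(X_j')/\mu+X_i'^{-1}\big)-\gamma X_i'^{-1}.$$
Taking the dual norm at $X_i'$ and using Lemma 1(i) and (2), we get
$$|r_i'|\le O(\theta^3)+\gamma\sqrt d=O(\theta^3).$$

*The quadratic form.* Define
$$Q_i(H)=\|H\|_{X_i}^2+\mu^{-2}\big(\|V_j(H)\|_{X_j}^*\big)^2 .$$
Then $Q_i(L_iS_ia)=a^\top\Gamma_ia$. Hence, at every stage,
$$\|\Gamma_i-I\|=\sup_{H\ne0}|Q_i(H)/q_i(H)-1|.$$

Lemma 4 gives $Q_i/q_i'=1+O(\theta^2)$, uniformly in $H$. By Lemma 1(i) and $\gamma\le\theta^3$, each of the two nonnegative terms of $Q_i$ changes by a factor $1+O(\theta^2)$ between the stages. Thus $Q_i'/q_i'=1+O(\theta^2)$.

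We have shown $|r'|=O(\theta^3)$ and $\|\Gamma_i'-I\|=O(\theta^2)$, with absolute constants. For small $\theta$ these bounds imply (I). $\square$

### 3.5 Counting rounds

Now $\theta$ is fixed. Each stage has at most $9d^2$ blocks, and $\alpha_k$ is nonincreasing. If round $t$ lies in stage $k$, summing a geometric series gives
$$t\le9d^2\sum_{l\le k}n_l\lesssim\frac{d^{9/2}\Lambda_k}{(\alpha_k\mu_k)^2}.\tag{7}$$
For $k\ge1$ we also have $t\ge n_{k-1}\ge(1+\gamma)^{2(k-1)}$. Hence $k\le1+\gamma^{-1}\log t$, and $\Lambda_k\lesssim\log(d\log(3t)/\delta)$. So (7) yields
$$\alpha_k\,d\mu_k\lesssim\varepsilon_t.$$

**Part (a).** Here $\alpha_k=1$, so Lemmas 4 and 5 give $\operatorname{Gap}(\mathbf X_t)\le6d\mu_k\lesssim\varepsilon_t$.

**Part (c).** Here $\alpha_k=\min(1,d\mu_k)$, so $\alpha_k^2\lesssim\varepsilon_t$. In each round, one player submits her strategy exactly, and the other submits a state within $2\alpha_k$ of hers in trace norm. By (1),
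$$\operatorname{Gap}(\rho_{1,t},\rho_{2,t})\le\min(2,\,6d\mu_k+2\alpha_k)\le8\alpha_k\lesssim\sqrt{\varepsilon_t}.$$

**Part (b).** Restrict all Hermitian matrices to be diagonal, so that charts have dimension $d_i-1$, and take $\alpha_k=1$. To sample at $X$, draw action $a$ with probability $X_{aa}$ and put $\Sigma=e_ae_a^*$. Then $\hat V$ is the usual unbiased importance-weighted estimator.

In Lemma 3 we now have $|\zeta|\le1$ and at most $d$ columns, so we may take $b=2$ and $\nu=2nd$. The lemma therefore holds with $72d^2$ replaced by $72d$ in $n_k$. Lemmas 1, 4 and 5 are unchanged. A stage has at most $9d$ blocks, so $d^{9/2}$ becomes $d^{5/2}$ in (7). This proves (b). $\blacksquare$

## 4. Proof of Theorem 2

Let $\ell=d\log(dT)+\log(1/\delta)$. We may assume $T\ge d^2\ell$, since otherwise the bound is trivial.

Fix a player of dimension $m$ and drop her index. Let $V_t$ be her payoff matrix against the opponent's strategy in round $t$. Set $\beta=c_0\sqrt{T\ell}$ for a large absolute constant $c_0\ge1$, and set $\eta=1/(4\beta)$. Define
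$$\mathcal K=\{X:\operatorname{tr}X=1,\ X\succeq I/(mT)\},$$
$$D(X,Y)=\operatorname{tr}(Y^{-1}X)-\log\det(Y^{-1}X)-m.$$

Start from $X_1=I/m$ and $M_0=I$. In round $t$, sample at $X_t$ with $\alpha=1$ and set
$$F_t=(I-X_t^{1/2}M_{t-1}X_t^{1/2})_+,\qquad M_t=M_{t-1}+X_t^{-1/2}F_tX_t^{-1/2},$$
$$G_t=\hat V_t+\beta(M_t-M_{t-1}),\qquad X_{t+1}=\arg\max_{X\in\mathcal K}\{\eta\langle X,G_t\rangle-D(X,X_t)\}.$$
Here $(\cdot)_+$ is the positive part.

**The bonus.** Since $0\preceq F_t\preceq I$, we have $I\preceq M_T\preceq(1+dT^2)I$. The update replaces each eigenvalue $x$ of $X_t^{1/2}M_{t-1}X_t^{1/2}$ by $\max(x,1)$. Hence $M_T\succeq M_t\succeq X_t^{-1}$. The inequality $(1-x)_+\le\log(\max(x,1)/x)$ gives
$$\sum_t\operatorname{tr}F_t\le\log\det M_T\lesssim d\log(dT).\tag{8}$$

**Mirror descent.** Put $Z_t=\eta X_t^{1/2}G_tX_t^{1/2}=\eta(y_t\Sigma_t+\beta F_t)$. Since $\beta\ge d$, we have $\|Z_t\|\le1/2$. Therefore
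$$\sup_{X\succ0}\{\eta\langle X-X_t,G_t\rangle-D(X,X_t)\}=-\operatorname{tr}Z_t-\log\det(I-Z_t)\le\|Z_t\|_F^2.$$
For $P\in\mathcal K$, first-order optimality of $X_{t+1}$ then gives
$$\eta\langle P-X_t,G_t\rangle\le D(P,X_t)-D(P,X_{t+1})+\|Z_t\|_F^2.$$

We have $\|Z_t\|_F^2\le2\eta^2(2d^2+\beta^2\operatorname{tr}F_t)$ and $\langle X_t,M_t-M_{t-1}\rangle=\operatorname{tr}F_t$. Sum over $t$, and use (8), $D(P,X_1)\le d\log T$ and $\beta^2\ge Td$. This yields
$$\sum_t\langle P-X_t,\hat V_t\rangle+\beta\langle P,M_T\rangle\lesssim\beta d\log(dT).\tag{9}$$

**Estimation error.** Let $\Delta=\sum_t(V_t-\hat V_t)$. We claim that $\Delta\preceq\beta M_T$ with probability at least $1-\delta/4$.

Fix a unit vector $w$ and a power of two $\lambda\in[1,2dT]$. By Lemma 2, the variables
$$w^*(V_t-\hat V_t)w\cdot\mathbf 1\{w^*X_t^{-1}w\le\lambda\}$$
are martingale differences, bounded by $2d\lambda$, with conditional variances at most $4\lambda^2$. By Freedman's inequality [19], their sum exceeds $\lambda(\sqrt{8Ts}+2ds)$ with probability at most $e^{-s}$.

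Take a union bound over $\lambda$ and over a $(12d^2T^2)^{-1}$-net of the unit sphere, of size at most $(36d^2T^2)^{2d}$. This requires only $s\lesssim\ell$. For each net point, choose the least admissible $\lambda\ge\max_tw^*X_t^{-1}w$. Then $\lambda\le2w^*M_Tw$. Since $d\ell\le\sqrt{T\ell}$, for large $c_0$ every net point satisfies
$$w^*(\Delta-\tfrac\beta2M_T)w\le0.$$
The matrix in parentheses has norm at most $3\beta d^2T^2$. Its quadratic form is therefore at most $\beta/2$ on the whole sphere. Hence $\Delta\preceq\frac\beta2(M_T+I)\preceq\beta M_T$, as claimed.

**Conclusion.** Since $\langle X_t,\hat V_t\rangle=y_t$, Azuma's inequality gives $\sum_t\langle X_t,\hat V_t-V_t\rangle\lesssim\sqrt{T\ell}$ with probability at least $1-\delta/4$. Combining this with (9) and the claim,
$$\max_{P\in\mathcal K}\sum_t\langle P-X_t,V_t\rangle\lesssim\beta d\log(dT).$$
For any density matrix $P$, the matrix $(1-1/T)P+I/(mT)$ lies in $\mathcal K$, and using it changes the sum by at most $2$. Finally, the two players' regrets add up to $T$ times the gap of the average profile. $\blacksquare$

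## 5. Proof of Theorem 3

All games below use a two-outcome measurement $(I\pm W)/2$ with $\|W\|\le1/2$ and payoffs $y_1=\pm1$. For two $\pm1$ variables with means $a,a'\in[-\frac12,\frac12]$,
$$\mathrm{KL}\le\chi^2\le\tfrac43(a-a')^2.\tag{10}$$
We collect all of the learner's randomness in one seed. Strategies and submitted states are then functions of the seed and past payoffs, so the chain rule for KL divergence applies.

**(a)** We use Assouad's method. Let $m=\lfloor d/2\rfloor$, $N=m^2-1$ and $\epsilon=\sqrt{N/T}$. Let $Z_1,\dots,Z_N$ be an orthonormal basis of the traceless Hermitian $m\times m$ matrices. For $\sigma\in\{\pm1\}^N$, put
$$X_\sigma=I/m+\epsilon\sum_l\sigma_lZ_l.$$
This is a density matrix because $\epsilon\sqrt N\le1/m$.

Give the players the spaces $\mathbb C^m$ and $\mathbb C^m\otimes\mathbb C^2$. With $J=\operatorname{diag}(1,-1)$, take
$$W_\sigma=\tfrac14(\mathrm{SWAP}-I\otimes X_\sigma)\otimes J.$$
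The mean payoff at $(X,Y)$ is $\frac14\langle(X-X_\sigma)\otimes J,Y\rangle$. Player 1 can secure $0$ by playing $X_\sigma$, so
$$\operatorname{Gap}(X,Y)\ge\tfrac14\|X-X_\sigma\|\ge\frac{\|X-X_\sigma\|_F}{4\sqrt m}.$$

Flipping $\sigma_l$ changes the mean payoff by $\frac\epsilon2|\langle Z_l\otimes J,Y\rangle|$, and $\sum_l\langle Z_l\otimes J,Y\rangle^2\le2$. By (10), the KL divergences from the transcript law for $\sigma$ to those for its $N$ neighbours sum to at most $\frac23\epsilon^2T=\frac23N$. By Pinsker's and Jensen's inequalities, the average total variation distance between neighbours is at most $1/\sqrt3$.

Estimate $\sigma_l$ by the sign of $\langle Z_l,X\rangle$, where $X$ is player 1's output. For uniform $\sigma$, the expected number of wrong signs is at least $\frac N2(1-1/\sqrt3)\ge N/5$. So for some $\sigma$, at least $N/10$ signs are wrong with probability at least $1/10$. On that event the gap is at least
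$$\frac{\epsilon\sqrt{N/10}}{4\sqrt m}\gtrsim\sqrt{d^3/T}.$$

**The games for (b) and (c).** Take the diagonal games $W_s=\frac14(J-sI)\otimes J$ for $s\in[0,1]$, with transcript laws $\mathbb P_s$. For a profile $(X,Y)$, put $x=\langle J,X\rangle$ and $z=\langle J,Y\rangle$. Then
$$4\operatorname{Gap}=|x-s|+|z|-sz\ge|x-s|.$$
By (10), one round contributes at most $s^2z^2/12$ to $\mathrm{KL}(\mathbb P_s\|\mathbb P_0)$, where $z$ refers to the submitted state.

**(b)** The argument is in the style of Farrell [20]. Suppose the guarantee holds, and let $x_t$ refer to the strategy in round $t$. Put $s_k=2^{-k}$, $T_k=\lceil4^k\log k\rceil$ and
$$A_k=\{|x_t-s_k|\le4w(t)\text{ for all }t\le T_k\}.$$
Then $\mathbb P_{s_k}(A_k)\ge2/3$. Since $w(T_k)=o(2^{-k})$, the events $A_k$ are pairwise disjoint for large $k$.

Data processing on the first $T_k$ rounds gives
$$\tfrac23\log\frac1{\mathbb P_0(A_k)}\le\frac{s_k^2T_k}{12}+\log2.$$
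Thus $\mathbb P_0(A_k)\gtrsim k^{-1/8}$. These probabilities are not summable, which contradicts disjointness.

**(c)** This adapts the argument of [8]. Suppose the guarantee holds; we may assume $b<1/2$. Now let $x_t,z_t$ refer to the submitted states. For large $T$, put $s=9cT^{-b}$.

Let $\tau$ be the first round with $|z_\tau|>4c\tau^{-b}$. Retain only the seed and the payoffs of rounds $t\le\min(T,\tau-1)$. The KL divergence between the laws of these data under $\mathbb P_s$ and $\mathbb P_0$ is at most
$$\frac{s^2}{12}\sum_{t\le T}16c^2t^{-2b}=O_{b,c}(T^{1-4b})\longrightarrow0.$$
The event $\{\tau>T,\ |x_T|\le4cT^{-b}\}$ is determined by the retained data. It has probability at least $2/3$ under $\mathbb P_0$ and at most $1/3$ under $\mathbb P_s$. This contradicts Pinsker's inequality. $\blacksquare$
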